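\documentclass[pre,aps,onecolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}

\begin{document}

\title{Logarithmic scaling of Lyapunov-exponent fluctuations in the minimal model of space-time chaos}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The fluctuations of the finite-time Lyapunov exponents of an extended system are described by a diffusion matrix $D_{ij}$. In one dimension, Kardar-Parisi-Zhang scaling gives $D_{11}\sim L^{-1/2}$ for a system of size $L$. In the bulk of the spectrum, simulations have suggested $D_{ii}\sim L^{-\gamma}$ with an unexplained exponent $\gamma\approx0.85$--$0.90$. We compute the whole matrix exactly for the minimal stochastic model of the tangent dynamics, the multiplicative heat equation on a ring, defined as the continuum limit of a chain. No replicas or scaling hypotheses are used. For $i=\rho L$ we obtain $D_{ii}\simeq \ln L/[4\pi L\sqrt{\rho(1+\pi^2\rho)}]$. The bulk exponent of this model is therefore $\gamma=1$, with a logarithmic correction. The logarithm comes from correlations along the spectrum, $D_{ij}\propto L^{-1}\ln(L/|i-j|)$. We also obtain the crossover from the edge to the bulk, and closed expressions for all the amplitudes at the edge.
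\end{abstract}

\maketitle

\section{Introduction}

A perturbation aligned with the $i$-th Lyapunov vector (LV) of a chaotic system grows in a time $t$ by a factor $e^{\Lambda_i(t)}$. The ratio $\Lambda_i/t$ tends to the $i$-th Lyapunov exponent (LE), and the deviations from this limit are measured by
\begin{equation}
D_{ij}=\lim_{t\to\infty}\frac1t\Cov\big(\Lambda_i(t),\Lambda_j(t)\big).
\end{equation}
In a one-dimensional system of size $L$, the wandering exponent $\gamma$ is defined by $D_{ii}\sim L^{-\gamma}$. Kuptsov and Politi \cite{KP} measured $\gamma=1/2$ for $i=1$ and $\gamma\approx0.85$ in the bulk, that is, at fixed $\rho=i/L$. They also found that the elements far from the diagonal, and the diffusion coefficient of $\Lambda_i-\Lambda_{i+1}$, decay as $1/L$.

Paz\'o, L\'opez and Politi \cite{PLP} obtained the scaling relation $\gamma=z-2\alpha$, where $z$ and $\alpha$ are the dynamic and roughness exponents of the logarithm of the LV. For the first LV, which obeys Kardar-Parisi-Zhang (KPZ) scaling, this gives $\gamma=1/2$. In the bulk, $\alpha$ is known only numerically. Those authors measured $\gamma=0.865$ and $0.897$ in two models, favored $\gamma<1$, and asked for a theory that could decide the matter. Their later work \cite{PLP16} concerns Hamiltonian chains.

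The natural place to look for such a theory is the equation
\begin{equation}
\partial_tv=\tfrac12\partial_x^2v+\xi v,\qquad v(x+L,t)=v(x,t),
\label{she}
\end{equation}
where $\xi$ is a unit space-time white noise. It is the standard minimal model of the tangent dynamics \cite{PP}, and in simulations it also reproduces the structure of the subleading LVs of chaotic systems \cite{PSLR}. Brunet and Derrida \cite{BD} computed $D_{11}$ with the replica Bethe ansatz, and the law $D_{11}\sim L^{-1/2}$ was proved in Ref.~\cite{DGK}. Beyond the first LE, the available results concern the total free energy of $k$ non-crossing directed polymers. Emig and Kardar \cite{EK} obtained the extensive part of its cumulants, recently tested in Ref.~\cite{MSK}, and De Luca and Le Doussal \cite{DL} solved the case $k=2$ at finite $L$. Both calculations use replicas. Neither gives the fluctuations of a single bulk LE. These require the covariances between different $k$, to an accuracy $1/L$, and for even $k$ they involve partition functions that are not positive.

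In this paper we compute all the $D_{ij}$. Section II states the results and derives the exact formula. Section III treats the largest LEs and compares them with the replica predictions. Section IV establishes the logarithmic law in the bulk. Section V discusses the simulations and what remains open.

\section{Theory}

We regularize Eq.~\eqref{she} by the periodic O'Connell-Yor chain \cite{OY,CGS},
\begin{equation}
dv_x=a^{-2}(v_{x+1}-v_x)\,dt+a^{-1/2}v_x\,dB_x,\qquad x=1,\dots,N,\quad a=L/N,
\label{chain}
\end{equation}
with independent Brownian motions $B_x$. In a uniformly moving frame, its continuum limit is Eq.~\eqref{she}. Throughout the paper, $D_{ij}$ is the $N\to\infty$ limit of the diffusion matrix of this chain. The limit $t\to\infty$ is thus taken first, as in a simulation. The existence of the second limit is part of the result.

\subsection{Main result}

For $q>0$, let $R$ act on sequences $f(n)$, $n\ge1$, with $f(0)=0$, by
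\begin{equation}
(Rf)(n)=\Big(2\cosh q+\frac{\Omega}{n}\Big)f(n)-f(n+1)-f(n-1),\qquad \Omega=\frac{Lq\sinh q}{\pi^2}.
\label{R}
\end{equation}
Let $G_k$ be the $k$-th row of $G=R^{-1}$, and $G_0=0$. Put $c_k=1$ for odd $k$, $c_k=\cosh q$ for even $k$, and
\begin{equation}
g_i=c_iG_i-c_{i-1}G_{i-1},\qquad (f,g)=\sum_{n\ge1}\frac{f(n)g(n)}{n}.
\end{equation}
Then, for every $L>0$ and all $i,j\ge1$,
\begin{equation}
D_{ij}=\frac1L+\frac1{\pi^2}\int_0^\infty(g_i,g_j)\,dq .
\label{exact}
\end{equation}
Our main result is the behavior of this matrix across the spectrum. For any fixed $K>1$, uniformly in $1\le i\le j\le Ki$ and $i\le KL$,
\begin{equation}
\boxed{\;D_{ij}=\frac{1}{4\pi\sqrt{i(L+\pi^2i)}}\left[\ln\frac{i}{1+j-i}+O(1)\right].\;}
\label{main}
\end{equation}
In particular, for $i=\rho L$,
\begin{equation}
D_{ii}=\frac{\ln L+O(1)}{4\pi L\sqrt{\rho(1+\pi^2\rho)}}.
\label{bulk}
\end{equation}
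For fixed $i\le j$ we find instead
\begin{equation}
\lim_{L\to\infty}\sqrt L\,D_{ij}=\frac{\sqrt\pi}{4}\sum_{m=0}^{i-1}\beta_m\,\beta_{i-1-m}\,\beta_{j-1-m},\qquad \beta_m=4^{-m}\binom{2m}{m}.
\label{edge}
\end{equation}

To derive Eq.~\eqref{exact}, we write the covariances as derivatives of the LEs of an auxiliary random matrix. We then show that these LEs obey a recursion along the spectrum, compute its first term, and solve it in the continuum limit. Brackets denote averages, and $C,c$ are positive constants that may change from line to line. We take $N>2k+2$ for every index $k$ that appears.

\subsection{Twisted boundary conditions}

Measure time in units of $a$, remove a deterministic growth factor, and multiply $v_x$ by $a^{-x}$. The chain becomes, in Stratonovich form,
\begin{equation}
dv_x=v_{x+1}\,dt+v_x\circ dB_x,\qquad v_{x+N}=\zeta v_x,\quad B_{x+N}=B_x,
\label{tw}
\end{equation}
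with $\zeta=a^{-N}$. We allow any complex $\zeta\ne0$, always with the same noise. Let $S$ be the shift, $(Sv)_x=v_{x+1}$, and let $M_t(\zeta)$ be the propagator. We use the same symbol for its action on $k$-vectors. Put $H_k=\Lambda_1+\dots+\Lambda_k$ and
\begin{equation}
\Sigma_k(\zeta)=\lim_{t\to\infty}\frac{H_k(\zeta)}{t},\qquad
C_{kl}(\zeta,\zeta')=\lim_{t\to\infty}\frac1t\Cov\big(H_k(\zeta),H_l(\zeta')\big).
\end{equation}
The diffusion matrix is the difference of $C_{kl}(\zeta,\zeta)$ in both indices.

\emph{Random matrix products.} Commutators of $S$ and the real diagonal matrices generate all traceless matrices (complex ones if $\zeta$ is not real). By H\"ormander's theorem $M_t$ has a density on the corresponding group, so it acts in a strongly irreducible and contracting way on each exterior power. We can therefore use the following standard facts \cite{BL,BQ}. Evolution from the remote past selects the direction of a unit $k$-vector $V_k(\zeta)$, whose law is the unique stationary one. Adjoint evolution from the remote future selects a unit covector $W_k(\zeta)$. For real $\zeta$, both have smooth densities on the real Grassmannian. For some $s_0>0$,
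\begin{equation}
\sup_{|v|=1}\Big\langle\big(\|{\wedge}^2M_t\|/|M_tv|^2\big)^{s_0}\Big\rangle\le Ce^{-ct},
\label{contr}
\end{equation}
and the same holds for the adjoint. By submultiplicativity this is an open condition, so it holds locally uniformly in $\zeta$. Correlations then decay at a locally uniform exponential rate, and $\Sigma_k$ and $C_{kl}$ exist and are continuous. The Gram-Schmidt and covariant definitions of $H_k$ differ by terms of bounded variance and give the same $C_{kl}$.

\emph{Analyticity.} For the index $k$ we write
\begin{equation}
\zeta=(-1)^{k-1}e^{\theta}.
\end{equation}
For real $\theta$, the evolution preserves the positivity of the $k\times k$ minors of $k$ solutions. We claim that the minors of $V_k$ are analytic and free of zeros in the strip $|\mathrm{Im}\,\theta|<\pi$.

As an infinite periodic matrix, $M_t$ is a limit of products of $1+\epsilon S$ and positive diagonal matrices. Such products are banded and totally nonnegative. A $k\times k$ minor of one of them, at twist $\zeta$, is the determinant of the symbol of a $k$-periodic totally nonnegative submatrix $Q$. Suppose that it vanishes at $\zeta$, but not identically. Then the rows of $Q$ are independent, and $Qv=0$ for some $v\neq0$ with $v_{x+k}=\zeta v_x$. By the Gantmacher-Krein theorem \cite{Karp}, a real vector annihilated by $m$ independent rows of such a matrix has at least $m$ sign changes, when its zeros are given the most favorable signs. Hence the real and imaginary parts of $v$ alternate, apart from a bounded number of defects. This forces $(-1)^k\zeta>0$, which lies outside the strip. Hurwitz's theorem extends the conclusion to $M_t$.

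Adding a positive multiple of a row to an adjacent row preserves total nonnegativity. So the ratio of two minors that differ by one adjacent row is either constant or avoids the negative axis. The logarithms of these ratios thus have uniformly bounded oscillation on compact subsets of the strip, and Vitali's theorem proves the claim.

We may now measure $H_k$ by the logarithm of the modulus of one minor. It follows that $\Sigma_k$ is harmonic in the strip, and that $C_{kl}$ is harmonic in each variable. Both are even in each imaginary part. They are therefore determined by their values at real $\theta$: in each variable, one takes the real part of the analytic continuation.

\emph{A difference formula.} Fix a real $\zeta$ and an index, and let $\psi(v)=\langle\ln|W(\zeta)\cdot v|\rangle$. This function is smooth on real decomposable vectors, since one can rotate $W$ instead of $v$. It is Lipschitz on complex decomposable unit vectors. Indeed, a derivative in $v$ is a combination of derivatives in $W$ of $\ln|W\cdot v|$ and $\arg(W\cdot v)$. The former are integrated by parts. The latter have bounded integral, because $W\cdot v$ is affine in each standard local coordinate of $W$.

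Let $A(\zeta)$ be an independent random matrix that preserves the laws of the directions of $V(\zeta)$ and $W(\zeta)$ for every twist considered, and put $\Sigma^A=\langle\ln|AV|\rangle$. Then $\langle\psi(A(\zeta)v)\rangle=\psi(v)+\Sigma^A(\zeta)$ for every $v$. Taking $v=V(\zeta')$ gives
\begin{equation}
\Sigma^A(\zeta')-\Sigma^A(\zeta)=\big\langle\psi\big(A(\zeta')V(\zeta')\big)-\psi\big(A(\zeta)V(\zeta')\big)\big\rangle .
\label{diff}
\end{equation}

\subsection{The stationary state and an auxiliary matrix}

Let $\theta$ be real, and consider a $k$-dimensional space of solutions with positive minors. Call $\tau_x$ the minor on the sites $x,\dots,x+k-1$. The space is the kernel of a unique periodic difference operator
\begin{equation}
\cD=S^k-r_xS^{k-1}+w_xS^{k-2}+\cdots ,
\end{equation}
and $r_x\tau_x$ is the minor on the sites $x,\dots,x+k-2,x+k$. With $E=\sum_{x=1}^Nr_x$, Eq.~\eqref{tw} gives
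\begin{equation}
\sum_xd\ln\tau_x=E\,dt+k\sum_xdB_x .
\label{growth}
\end{equation}
Define a new noise by $d\tilde B_x=dB_{x+k}+(r_{x+1}-r_x)\,dt$. Then
\begin{equation}
d\cD=(S\,dt+d\tilde B)\circ\cD-\cD\circ(S\,dt+dB),
\label{lax}
\end{equation}
because the difference of the two sides has order less than $k$ and annihilates the $k$ solutions.

Let $\omega$ be the measure on the Grassmannian obtained by dividing the Lebesgue measure on frames by $\prod_x\tau_x$, normalized independently of $\theta$. The stationary law of $V_k$ is
\begin{equation}
p\,\omega,\qquad p\propto e^{-E},
\label{stat}
\end{equation}
on the positive part of the Grassmannian. To check this, write the generator as $Y+\frac12\sum_y\partial_y^2$, where $Y$ is the drift and $\partial_y$ dilates the site $y$. The dilations preserve $\omega$, while $\mathrm{div}_\omega Y=-E$ by Eq.~\eqref{growth}. We also have $\partial_{x+k}E=r_x-r_{x+1}$ and $\sum_y\partial_y^2E=2E$. The coefficient of $S^{k-1}$ in Eq.~\eqref{lax} gives $Yr_x=r_x(r_{x+1}-r_x)+w_x-w_{x+1}$, so that $YE=-\frac12\sum_x(r_{x+1}-r_x)^2$. The Fokker-Planck operator thus multiplies $p$ by
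\[
\tfrac12\sum_y(\partial_yE)^2-\tfrac12\sum_y\partial_y^2E+YE+E=0 .
\]

The function $E$ is the superpotential of Marsh and Rietsch \cite{MR}. They give positive coordinates $t_{mn}$, with $1\le m\le k$ and $1\le n\le N-k$, in which $\omega=\prod dt_{mn}/t_{mn}$ and
\[
E=\frac1{t_{11}}+\sum_{m,n}\frac{t_{m-1,n}+t_{m,n-1}}{t_{mn}}+e^\theta t_{k,N-k},\qquad t_{0n}=t_{m0}=0 .
\]
The ratios of minors to the $\tau_x$ are Laurent polynomials in these coordinates, and are therefore bounded by powers of $E$. Hence there are no boundary terms in the above calculation, and the coefficients of $\cD$ have moments of all orders.

The volume-preserving geometric RSK map \cite{OSZ} turns $\int e^{-E}\omega$ into the unnormalized Laplace transform of a log-gamma polymer. The formula of Ref.~\cite{COSZ} for that transform, with all its parameters sent to zero, reads
\[
\int e^{-E}\omega\;\propto\int_{\mathrm{Re}\,s_j=1}\frac{\prod_{j=1}^k\Gamma(s_j)^Ne^{-\theta s_j}\,ds_j}{\prod_{j\ne m}\Gamma(s_j-s_m)} .
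\]
By the reflection formula, the inverse denominator is proportional to $\prod_{j<m}(s_j-s_m)\sin\pi(s_j-s_m)$, a product of two Vandermonde determinants. Andr\'eief's identity shows that the integral is a constant times
\begin{equation}
Z_k(\theta)=\det\big[\partial_\theta^{\,m}Z(\theta+\ii\pi(2j-k+1))\big]_{m,j=0}^{k-1},\qquad
Z(\theta)=\int_{\mathrm{Re}\,s=1}\frac{ds}{2\pi\ii}\,\Gamma(s)^Ne^{-\theta s}.
\label{Zk}
\end{equation}
The substitution $v_x\to e^{sx/N}v_x$ preserves $\omega$, sends $\theta$ to $\theta+s$, and multiplies $E$ by $e^{s/N}$. Thus
\begin{equation}
\Sigma_k=\langle E\rangle/N=-\partial_\theta\ln Z_k .
\label{mean}
\end{equation}

From now on $\cD$ is the operator attached to $V_k$. Since $d\tilde B_x=dB_{x+k}+\partial_{x+k}\ln p\,dt$, the Fokker-Planck equation of the pair $(V_k,\tilde B)$ is solved by $p$ times the heat kernel: the mixed second derivatives cancel the drift of $\tilde B$. By the Markov property, $\tilde B$ is a standard Brownian motion whose past is independent of the present $V_k$. For $k=1$ this is the known Burke property \cite{OY,CGS}; see Ref.~\cite{BLD} for several polymers on the infinite line.

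On sequences with a twist $\zeta'\ne\zeta$, the operator $\cD$ has determinant $\pm(\zeta'-\zeta)^k$. Our auxiliary matrix is $\cA=\cD^{-1}$. Using tildes for the objects built from $\tilde B$, Eq.~\eqref{lax} integrates to
\begin{equation}
M_t\,\cA(0)=\cA(t)\,\tilde M_t .
\label{comm}
\end{equation}
On each side the two factors are independent. Letting $t\to\infty$, we see that $\cA$ preserves the laws of the directions of $V_l(\zeta')$ and $W_l(\zeta')$, jointly in $\zeta'$, and that $V_l\propto\cA\tilde V_l$.

Let $\Phi_{kl}(\theta,\theta')=\Sigma^{\cA}_l(\zeta')$ be the growth rate of $l$-volumes under $\cA$, with $\zeta'=(-1)^{l-1}e^{\theta'}$. Since $\cD$ is monic, row operations give $\tau_0(\cD V_l)=\tau_0(V_k\wedge V_l)/\tau_0(V_k)$. Therefore
\begin{equation}
\Phi_{kl}(\theta,\theta')=\Big\langle\ln\Big|\frac{\tau_0(V_l)}{\tau_0(\cD V_l)}\Big|\Big\rangle
=\Big\langle\ln\Big|\frac{\tau_0(V_k)\,\tau_0(V_l)}{\tau_0(V_k\wedge V_l)}\Big|\Big\rangle .
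\end{equation}
The first form shows that $\Phi_{kl}$ is harmonic in $\theta'$ in the strip, for $\mathrm{Re}\,\theta'\ne\theta$. The second shows that $\Phi_{kl}(\theta,\theta')=\Phi_{lk}(\theta',\theta)$ for real arguments.

\subsection{From covariances to growth rates}

We now show that, for real $\theta\ne\theta'$,
\begin{equation}
C_{kl}=-(\partial_\theta+\partial_{\theta'})\,\Phi_{kl}.
\label{CPhi}
\end{equation}
The idea of obtaining a variance by differentiating a stationary law is borrowed from the theory of a single polymer \cite{SV}.

Up to a term of bounded variance, $H_l(T)$ equals $\ln|W_l(T)\cdot M_T\cA(0)\tilde V_l(0)|$. By Eq.~\eqref{comm}, we can move $\cA$ to any time $t\in[0,T]$. The expression then splits into a function of the future of $B$, a function of the past of $\tilde B$, and the term
\[
X=\ln|W_l(t)\cdot\cA(t)\tilde V_l(t)| ,
\]
whose three factors are independent. Only $X$ is correlated with $E(t)$. Moreover, $H_l$ depends on the spatial mean of the noise only through the term $(l/N)\sum_xB_x$. Equation~\eqref{growth} therefore gives
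\[
C_{kl}=\frac{kl}{N}+\frac1N\Cov(X,E).
\]
The last term is $-d\langle X\rangle/ds$ at $s=0$, when $e^{-E}$ is replaced by $\exp(-e^{s/N}E)$ in Eq.~\eqref{stat}. By the substitution used for Eq.~\eqref{mean}, $\cA$ then has the law of
\[
e^{ks/N}\,e^{-sx/N}\cA_{\theta+s}\,e^{sx/N}.
\]
The scalar factor contributes $kl/N$ to $d\langle X\rangle/ds$, and the change of $\theta$ contributes $\partial_\theta\Phi_{kl}$. If sequences with different twists are identified by dividing them by $e^{\theta'x/N}$, the conjugation replaces $\theta'$ by $\theta'+s$ in the matrix $\cA$ alone. By Eq.~\eqref{diff}, it contributes $\partial_{\theta'}\Phi_{kl}$. This proves Eq.~\eqref{CPhi}.

\subsection{A recursion along the spectrum}

Let $A$ be either $M_1$ or the product $\cA M_1$ of independent factors, and iterate independent copies of it. Both matrices have a density for real twist, so Eq.~\eqref{contr} applies to both. They share the laws of $V_n$ and $W_n$, and the growth rates of the two factors add.

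Fix an index $n$ and a real twist $\zeta$ at the border $\theta\pm\ii\pi$ of its strip, away from the pole of $\cA$. For the indices $n\pm1$, the same twist is the real point $\theta$. Define
\begin{equation}
\Delta=2\Sigma^A_n-\Sigma^A_{n+1}-\Sigma^A_{n-1}>0,\qquad
\Pi=\partial_\epsilon\Sigma^A_n(\zeta e^{\ii\epsilon})\big|_{\epsilon=0^+}.
\end{equation}
Here $\Delta$ is the gap between two consecutive LEs, and $\Pi/\pi$ plays the role of the density of states in the Thouless formula \cite{Th}. We claim that \emph{$\Pi/\Delta$ is the same for both choices of $A$}. To prove this, we express the ratio through the stationary laws alone, in the spirit of Goldie's implicit renewal theory \cite{Go}.

Drop the index $n$. Write $V(\zeta e^\epsilon)-V(\zeta)$ as a telescopic sum over the time at which the twist is switched. By Eq.~\eqref{contr}, the terms divided by $\epsilon$ have exponentially decreasing moments of order $s_0$. Hence $V(\zeta e^{\epsilon})=V+\epsilon\dot V+o(\epsilon)$ in probability, for complex $\epsilon$ and up to normalization. One step of the dynamics acts as
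\[
V'=\frac{AV}{|AV|},\qquad \dot V'=A_*\dot V+\frac{\dot AV}{|AV|},\qquad A_*\dot V=\frac{A\dot V}{|AV|},
\]
where multiples of $V'$ in $\dot V'$ are irrelevant.

Put $\zeta'=\zeta e^{\ii\epsilon}$ in Eq.~\eqref{diff}. Since $\psi$ is Lipschitz, we may divide by $\epsilon$ and take the limit inside the average. The rule $(2\epsilon)^{-1}\ln(1+\epsilon^2y^2/x^2)\to\pi|y|\delta(x)$ gives
\begin{equation}
\Pi=\pi\big\langle|W\cdot\dot V'|-|W\cdot A_*\dot V|\big\rangle_\delta,\qquad \langle\cdots\rangle_\delta=\langle\delta(W\cdot V')\cdots\rangle ,
\label{Pi}
\end{equation}
where $W$ is generated by the later steps. Since $W$ and $V'$ have smooth densities, $\langle\cdots\rangle_\delta$ is a finite measure. Its marginals on the past and on the future have bounded densities with respect to the original laws.

For $0<\eta<1$, consider
\[
m_\eta=\big\langle\delta(W\cdot V)\,|W\cdot\dot V|^{1-\eta}\big\rangle ,
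\]
which depends only on the stationary laws. Let $P_t$ be the product of the $t$ steps that follow $A$, and $W_t$ the covector after them, so that $W\propto W_tP_t$. Transporting $V'$ and a tangent vector $v$ by $P_t$ multiplies $\delta(W\cdot V')|W\cdot v|^{1-\eta}$ by $\varrho_t^{\eta}$, where $\varrho_t=|P_tV'|/|W_tP_t|$. The stationary $\dot V$ is the sum of the transported source terms from all earlier times. Adding these one at a time, we obtain
\begin{equation}
m_\eta=\Big\langle\big(|W\cdot\dot V'|^{1-\eta}-|W\cdot A_*\dot V|^{1-\eta}\big)\sum_{t\ge0}\varrho_t^{\eta}\Big\rangle_\delta .
\label{mell}
\end{equation}

When $W\cdot V'=0$, we have $\varrho_t\le\|{\wedge}^2P_t\|/|W_tP_t|^2$. So Eq.~\eqref{contr} bounds $\eta\sum_t\varrho_t^\eta$ in mean square as $\eta\to0$. Given the future, $V'$ has a density on the hypersurface $W\cdot V'=0$ of the Grassmannian, which is irreducible and spans the hyperplane $W\cdot v=0$. By Oseledets' theorem, $V'$ then grows at exactly the second rate available to $n$-vectors, $\Sigma_n^A-\Delta$. Thus $t^{-1}\ln\varrho_t\to-\Delta$ and $\eta\sum_t\varrho_t^\eta\to1/\Delta$ almost everywhere. The first factor in Eq.~\eqref{mell} is bounded by $1+|\dot AV|/|AV|$, which is square integrable. We conclude that
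\begin{equation}
\frac{\Pi}{\Delta}=\pi\lim_{\eta\to0}\eta\,m_\eta ,
\end{equation}
which proves the claim.

It remains to evaluate the ratio. Write $f^\pm(\theta)=f(\theta\pm\ii\pi)$. The Desnanot-Jacobi identity for the determinants \eqref{Zk}, with $Z_0=1$, is
\begin{equation}
Z_{n+1}Z_{n-1}=-2\pi\ii\,\nu_nZ_n^+Z_n^-,\qquad \nu_n=\frac1{2\pi\ii}\,\partial_\theta\ln\frac{Z_n^-}{Z_n^+}.
\label{DJ}
\end{equation}
In particular $Z_n^\pm$ and $\nu_n$ do not vanish for real $\theta$. For an analytic function $U$, let $\cL_nU$ be the derivative of $\ln Z_n$ under the change $Z\to Z+\epsilon U$, at $\epsilon=0$. Linearizing Eq.~\eqref{DJ} shows that $f_n=\cL_nU$ satisfies
\begin{equation}
f_{n+1}+f_{n-1}=f_n^++f_n^--\frac{\partial_\theta(f_n^+-f_n^-)}{2\pi\ii\,\nu_n},\qquad f_0=0,\quad f_1=\frac UZ .
\label{rec}
\end{equation}
For the harmonic functions $\mathrm{Re}\,f_n$, this says precisely that $\Pi=\pi\nu_n\Delta$. By Eq.~\eqref{mean}, the rates of $M_1$ correspond to $U=-\partial_\theta Z$, so they obey this relation. By the claim, so do the rates of $\cA M_1$, and by subtraction those of $\cA$. We apply the recursion first in $l$ with $k=1$, and then, using the symmetry of $\Phi$, in $k$. For $\theta'>\theta$ the result is
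\begin{equation}
\Phi_{kl}=\cL_k^{\theta}\,\cL_l^{\theta'}\big[Z(\theta)Z(\theta')\Phi_{11}(\theta,\theta')\big].
\label{Phikl}
\end{equation}
The analytic continuation of $\Phi_{11}$ needed here is supplied by the next formula.

\subsection{The first term of the recursion}

Let $k=l=1$ and $\delta=\theta'-\theta>0$. The ratios $r_x$ of consecutive components of $V_1$ have the weight $e^{-\sum r_x}\prod dr_x/r_x$, restricted to $\sum\ln r_x=\theta$, with total mass $Z(\theta)$. The ratios $r'_x$ of $\tilde V_1$ are independent of them and have the same form with $\theta'$. Let $f$ be the solution of $(S-r)f=\tilde V_1$ with twist $e^{\theta'}$, and let $J$ be the ratio of $f$ to $\tilde V_1$ at site $0$. Then $\Phi_{11}=\langle\ln J\rangle$.

We use as variables the coefficients of the equation $(S-r')(S-r)\varphi=0$, a device similar to that of Ref.~\cite{STZ}:
\[
\varphi_{x+1}=b_x\varphi_x-\kappa_{x-1}\varphi_{x-1},\qquad b_x=r_x+r'_{x-1},\quad\kappa_x=r_xr'_x .
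\]
The solution with $\varphi_0=0$ and $\varphi_1=1$ is a combination of $f$ and $V_1$, which gives $\varphi_N=(e^{\theta'}-e^\theta)J$. The trace of the monodromy matrix is $T=e^\theta+e^{\theta'}$.

The new variables range over the set where $\varphi_1,\dots,\varphi_N>0$. Indeed, on this set let $v$ be the Floquet solution with multiplier $e^\theta$ and $v_0=1$. The ratio $v_x/\varphi_x$ decreases to a positive value at $x=N$, so $v$ is positive and determines $r$ and $r'$. At fixed $\kappa$, the Jacobian of $\ln r\mapsto b$ is cyclic bidiagonal, with modulus $e^{\theta'}-e^\theta$. It cancels the Jacobian of $(\theta,\theta')\mapsto(\theta+\theta',T)$. Hence
\[
Z(\theta)Z(\theta')=\int_{\varphi_1,\dots,\varphi_N>0}\delta\Big(\sum_x\ln\kappa_x-\theta-\theta'\Big)\,\delta\big(T-e^\theta-e^{\theta'}\big)\prod_xe^{-b_x}\,db_x\frac{d\kappa_x}{\kappa_x}.
\]

The domain does not involve $b_N$, and $T$ is affine in $b_N$ with slope $\varphi_N$. So replacing $(\theta,\theta')$ by $(\theta-u,\theta'+u)$, with $u>0$, only shifts $b_N$:
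\[
\frac{Z(\theta-u)Z(\theta'+u)}{Z(\theta)Z(\theta')}=\big\langle e^{-y/J}\big\rangle,\qquad y=\frac{2\sinh\frac u2\,\sinh\frac{u+\delta}2}{\sinh\frac\delta2}.
\]
Since $\ln J=\int_0^\infty(e^{-y/J}-e^{-y})\,dy/y$, and $y/u\to1$ as $u\to0$, we obtain
\begin{equation}
\Phi_{11}=\int_0^\infty du\left\{\frac12\Big[\coth\frac u2+\coth\frac{u+\delta}2\Big]\frac{Z(\theta-u)Z(\theta'+u)}{Z(\theta)Z(\theta')}-\frac{e^{-u}}u\right\}.
\label{Phi11}
\end{equation}
The product $Z(\theta)Z(\theta')\Phi_{11}$ is analytic for $\mathrm{Re}\,\delta>0$ and $|\mathrm{Im}\,\theta|,|\mathrm{Im}\,\theta'|<\pi N/2$. Equations \eqref{CPhi}, \eqref{Phikl} and \eqref{Phi11} thus give the covariances of the finite chain.

\subsection{The continuum limit}

Measure $\theta$ and $\theta'$ from $-N\ln a$, and shift $s$ by $1/a$ in Eq.~\eqref{Zk}. Apart from a constant and a factor $e^{-\theta/a}$, both of which drop out of Eq.~\eqref{Phikl}, this replaces $\Gamma(s)^N$ by
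\[
\big[a^s\,\Gamma(a^{-1}+s)/\Gamma(a^{-1})\big]^N\longrightarrow e^{L(s^2-s)/2}.
\]
By Stirling's formula, the derivative with respect to $L$ converges too, and both are bounded on vertical lines by $Ce^{-c\min(|s|^2,N|s|)}$. Taking $\mathrm{Re}\,s=0$ in $Z(\theta-u)$ and $\mathrm{Re}\,s=1$ in $Z(\theta'+u)$ bounds the tail of Eq.~\eqref{Phi11} by $Ce^{-u}$. So $\Phi_{kl}$ and $\partial_L\Phi_{kl}$ converge locally uniformly for $\mathrm{Re}\,\delta>0$.

In the limit, $Z$ is a Gaussian of variance $L$. The ratio in Eq.~\eqref{Phi11} becomes $e^{-u(u+\delta)/L}$, we have $\nu_n=n/L$, and $\Phi_{kl}$ depends on the twists only through $\delta$. At fixed $N$, the operator $\partial_\theta+\partial_{\theta'}$ acts as $-a\partial_L$. Restoring the original unit of time, Eq.~\eqref{CPhi} becomes
\begin{equation}
C_{kl}=\partial_L\Phi_{kl}.
\label{CL}
\end{equation}

Let $G^0$ be the matrix $G$ at $L=0$. We claim that, up to constants independent of $L$ and $\delta$,
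\begin{equation}
\Phi_{kl}=kl\ln L+\int_0^\infty\frac{G^0_{kl}-G_{kl}\cos(q\delta/\pi)}{q\sinh q}\,dq-\min(k,l)\ln\big[e^{\delta/2}-(-1)^{k+l}e^{-\delta/2}\big].
\label{sol}
\end{equation}
The integral is analytic for $|\mathrm{Im}\,\delta|<2\pi$, because $0\le G_{kl}\le G_{kl}^0\le1/(2\sinh q)$, and $G^0_{kl}-G_{kl}=\Omega\,(G^0_k,G_l)=O(q^2\ln q)$ at small $q$.

First we check the recursion \eqref{rec} in $k$, by applying its right side minus its left side to Eq.~\eqref{sol}. The first term gives zero. On a sequence multiplied by $\cos(q\delta/\pi)$, this operation is exactly the matrix $R$ of Eq.~\eqref{R}. The second term therefore gives, up to a constant,
\[
\delta_{kl}\int_0^\infty\frac{1-\cos(q\delta/\pi)}{q\sinh q}\,dq=\delta_{kl}\ln\cosh\frac\delta2 .
\]
The third gives $-\delta_{kl}\ln[2\cosh(\delta/2)]$. The total is a constant, as required. The recursion in $l$ follows by symmetry.

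Next we check the case $k=l=1$. Put $\lambda=Lq/2\pi^2$ and $F(t)=[(1-te^q)/(1-te^{-q})]^{\lambda}$. Then $(1-2t\cosh q+t^2)F'=-\Omega F$. An integration by parts shows that $y_n=-\int_0^{e^{-q}}t^n\,dF$ is the decaying solution of the homogeneous recurrence \eqref{R}, with $y_0=1$. Taking $F^{1/\lambda}$ as the integration variable, we get
\[
G_{11}=y_1=2\sinh q\sum_{j\ge1}\frac{j}{j+\lambda}\,e^{-2jq}.
\]
With the product formula for $\sinh(\delta/2)$, the right side of Eq.~\eqref{sol} becomes
\begin{equation}
\ln\frac L\delta+2\sum_{j\ge1}\int_0^\infty\frac{dq}{q}\,\frac{\lambda}{j+\lambda}\,e^{-2jq}\cos\frac{q\delta}{\pi}.
\label{series}
\end{equation}
On the other hand, put $w=u(u+\delta)$ in Eq.~\eqref{Phi11} and expand the hyperbolic cotangents in partial fractions. This gives
\[
\Phi_{11}=\ln\frac L\delta+\sum_{j\ne0}\int_0^\infty\frac{e^{-w/L}\,dw}{w+4\pi^2j^2-2\pi\ii j\delta}.
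\]
The identity $\int_0^\infty e^{-w/L}dw/(w+b)=\int_0^\infty e^{-bt}dt/(t+1/L)$, with $t=q/(2\pi^2|j|)$, turns this into Eq.~\eqref{series}. Equation~\eqref{sol} follows by induction.

Since $\partial_LG_{kl}=-(\Omega/L)(G_k,G_l)$, Eq.~\eqref{CL} now gives
\begin{equation}
C_{kl}(\delta)=\frac{kl}{L}+\frac1{\pi^2}\int_0^\infty(G_k,G_l)\cos\frac{q\delta}{\pi}\,dq .
\label{Cd}
\end{equation}

The periodic chain \eqref{chain} corresponds to $\theta=0$ for an odd index and to $\theta=\pm\ii\pi$ for an even one. By harmonicity, its covariance is the average over these signs of the analytic continuation, evaluated at $\mathrm{Re}\,\delta=\epsilon\to0^+$. We must check that this limit commutes with $N\to\infty$. The only singularity of Eq.~\eqref{Phi11} near $\epsilon=0$ comes from a simple pole at $u=-\epsilon$. The average therefore has the form $f_N(\epsilon)+h_N(\epsilon)\ln\epsilon$, with $h_N$ analytic and $f_N$ having at most a pole at $0$. Both converge uniformly on a small circle around $0$. At each $N$ the covariance is continuous, so there is no pole and $h_N(0)=0$. The required value is $f_N(0)$, and it converges by Cauchy's formula.

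Averaging over the signs replaces $\cos(q\delta/\pi)$ by $c_kc_l$ in Eq.~\eqref{Cd}. The integral still converges absolutely, by the bound \eqref{b1} below. Taking differences in $k$ and $l$ gives Eq.~\eqref{exact}.

\section{The largest Lyapunov exponents}

We first record two bounds, which are also used in the next section. Let $\|f\|^2=(f,f)$ and $d_i=G_i-G_{i-1}$. As a quadratic form, $R\ge\Omega/n$. The Cauchy-Schwarz inequality then gives
\begin{equation}
\|f\|\le\Omega^{-1}\|nRf\|,\qquad\text{and so}\qquad\|G_k\|\le\sqrt k/\Omega .
\label{b1}
\end{equation}
For small $q$ we use instead
\begin{equation}
\|d_i\|^2\le3+\ln\Big(1+\frac1{i\Omega}\Big).
\label{b2}
\end{equation}
To prove it, write $G_{kn}=x_{\min(k,n)}\,y_{\max(k,n)}$. Here $x$ and $y$ are the increasing and decreasing homogeneous solutions, with $x_0=0$, and both are convex. Their Wronskian is $(x_i-x_{i-1})y_{i-1}+x_{i-1}(y_{i-1}-y_i)=1$. It follows that $|d_i(n)|\le n/(i-1)$ for $n<i$, and that $d_i$ is convex, decreasing and between $0$ and $1$ for $n\ge i$. Summing the recurrence over $n>i+m$ gives
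\[
\Omega\sum_{n>i+m}\frac{d_i(n)}n\le d_i(i+m)-d_i(i+m+1)\le\frac1{m+1}.
\]
The choice $m=\lfloor1/\Omega\rfloor$ yields Eq.~\eqref{b2}.

\subsection{Amplitudes at the edge}

Fix $i,j$, put $q=\pi p/\sqrt L$, and let $L\to\infty$. Then $c_k\to1$, and the diagonal of $R$ tends to $2+p^2/n$. The bounds \eqref{b1} and \eqref{b2} justify taking the limit under the integral in Eq.~\eqref{exact}.

The Laguerre polynomials $\ell_n=L^{(1)}_{n-1}(\lambda)$ satisfy $2\ell_n-\ell_{n+1}-\ell_{n-1}=\lambda\ell_n/n$ and $\int_0^\infty\lambda e^{-\lambda}\ell_k\ell_n\,d\lambda=n\delta_{kn}$. In the limit, therefore,
\[
G_{kl}=\int_0^\infty\frac{\lambda e^{-\lambda}\ell_k\ell_l}{\lambda+p^2}\,d\lambda,\qquad (G_k,G_l)=-\frac{\partial G_{kl}}{\partial p^2}.
\]
Integrating over $p$ and using $\ell_i-\ell_{i-1}=L^{(0)}_{i-1}$, we find
\begin{equation}
\sqrt L\,D_{ij}\to\frac14\int_0^\infty\lambda^{-1/2}e^{-\lambda}L^{(0)}_{i-1}(\lambda)\,L^{(0)}_{j-1}(\lambda)\,d\lambda .
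\end{equation}
Now $L_n^{(0)}=\sum_m\beta_{n-m}L_m^{(-1/2)}$, and the $L_m^{(-1/2)}$ are orthogonal for this weight, with squared norm $\sqrt\pi\beta_m$. This proves Eq.~\eqref{edge}. Every LE of fixed index thus has the KPZ exponent $\gamma=1/2$.

For large $i$, the diagonal sum in Eq.~\eqref{edge} can be evaluated from $\beta_m\simeq(\pi m)^{-1/2}$. We use the classical estimate $\pi\sum_{m\le n}\beta_m^2=\ln(16n)+\gamma_E+o(1)$ for the Landau constants, where $\gamma_E$ is Euler's constant, and $\int_0^1[(1-x)^{-1/2}-1]\,dx/x=\ln4$. The result is
\begin{equation}
\lim_{L\to\infty}\sqrt L\,D_{ii}=\frac{\ln(64\,i)+\gamma_E+o(1)}{4\pi\sqrt i}.
\label{const}
\end{equation}

\subsection{Comparison with replica calculations}

For $k=l=1$, Eqs.~\eqref{Phi11} and \eqref{CL} give
\[
D_{11}=\frac1{L^2}\int_0^\infty u^2\coth\frac u2\;e^{-u^2/L}\,du ,
\]
which is the formula of Brunet and Derrida \cite{BD}.

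The variance for two non-crossing polymers is $C_{22}(0)$ in Eq.~\eqref{Cd}. For small $L$ we use $G^0_{21}=e^{-2q}$ and $G^0_{2n}=2e^{-nq}\cosh q$ for $n\ge2$, and find $C_{22}(0)=4/L+1/6+o(1)$. For large $L$, summing Eq.~\eqref{edge} over $i,j\le2$ gives
\[
C_{22}(0)\simeq\frac{\sqrt\pi}{4\sqrt L}\Big(1+2\cdot\frac12+\frac34\Big)=\frac{11\sqrt\pi}{16\sqrt L}.
\]
Both limits agree with those obtained by De Luca and Le Doussal \cite{DL} from the nested Bethe ansatz. This is an independent test of the recursion \eqref{rec}.

\section{The bulk of the Lyapunov spectrum}

\subsection{Derivation of the logarithmic law}

Let $i\le j\le Ki$ and $i\le KL$. Put
\[
\sigma=\Big(1+\frac{L}{\pi^2i}\Big)^{1/2},\qquad h=1+j-i .
\]
All constants below depend only on $K$. Since $L/i$ is comparable to $\sigma^2$, we have $1/L=O(1/i\sigma)$. Equation~\eqref{main} is then equivalent to
\begin{equation}
\int_0^\infty(g_i,g_j)\,dq=\frac{\ln(i/h)+O(1)}{4i\sigma}.
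\label{goal}
\end{equation}
We divide the integral into three ranges.

For $q\ge1/\sigma$, Eq.~\eqref{b1} bounds the integrand by $Ci\coth^2q/(Lq)^2$. The contribution is at most $Ci\sigma^3/L^2=O(1/i\sigma)$.

For all $q\le1/\sigma$, the same equation gives $\|g_i-d_i\|\le C\sqrt i/L\le C/\sqrt i$, and likewise for $j$. Also $i\Omega\ge c(i\sigma q)^2$. By Eq.~\eqref{b2}, the range $q\le1/i\sigma$ contributes $O(1/i\sigma)$ as well.

In the remaining range, $1/i\sigma\le q\le1/\sigma$, define $\mu_i>0$ by $2\cosh\mu_i=2\cosh q+\Omega/i$. Both $\mu_i$ and $\mu_j$ are comparable to $\mu=\sigma q\in[1/i,1]$, and
\[
\mu_i=\mu\,[1+O(\mu^2)],\qquad \mu_j-\mu_i=O(\mu h/i).
\]
Let $\bar d_i$ be the analogue of $d_i$ when $\Omega/n$ is replaced by $\Omega/i$ in $R$. By the method of images,
\[
\bar d_i(n)=e_i(n)-e_i(-n),\qquad e_i(n)=\mathrm{sgn}\big(n-i+\tfrac12\big)\,\frac{e^{-\mu_i|n-i+1/2|}}{2\cosh(\mu_i/2)} .
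\]
In particular $|\bar d_i(n)|\le C\min(1,\mu n)\,e^{-\mu_i|n-i|}$, and so $\|\bar d_i\|\le C(i\mu)^{-1/2}$. Since $nR(d_i-\bar d_i)=-\Omega(1-n/i)\bar d_i$, Eq.~\eqref{b1} gives
\[
\|d_i-\bar d_i\|\le\|(1-n/i)\,\bar d_i\|\le C(i\mu)^{-3/2}.
\]
The same estimates hold for $j$. They also show that replacing $1/n$ by $1/i$ in $(\bar d_i,\bar d_j)$ costs $O((i\mu)^{-2})$. Dropping the images and extending the sum to all integers costs $O(e^{-ci\mu}/i\mu)$. Including the difference between $g$ and $d$, we arrive at
\[
(g_i,g_j)=\frac1i\sum_{n\in\mathbb Z}e_i(n)e_j(n)+O\Big(\frac1{(i\mu)^2}+\frac1{i\sqrt\mu}\Big).
\]
The error integrates to $O(1/i\sigma)$. The sum consists of three geometric series, over $n<i$, $i\le n<j$ and $n\ge j$, and satisfies
\[
\sum_{n\in\mathbb Z}e_i(n)e_j(n)=
\begin{cases}
\dfrac1{4\mu}+O(h), & \mu h\le1,\\[2mm]
O\big(\mu^{-1}e^{-c\mu h}\big), & \mu h\ge1 .
\end{cases}
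\]
Both error terms again contribute $O(1/i\sigma)$. If $h\le i$, what remains is
\[
\frac1{4i\sigma}\int_{1/i}^{1/h}\frac{d\mu}{\mu}=\frac{\ln(i/h)}{4i\sigma}.
\]
If $h>i$ this term is absent, but then $\ln(i/h)=O(1)$. This proves Eq.~\eqref{goal}, and hence Eqs.~\eqref{main} and \eqref{bulk}.

\subsection{Consequences}

Three properties of the bulk follow from Eq.~\eqref{main}. The diagonal elements and their near neighbors are of order $L^{-1}\ln L$. The elements with $|i-j|$ proportional to $L$ are $O(1/L)$, and they grow logarithmically as the diagonal is approached. Finally, the logarithm cancels in the diffusion coefficient of a difference of consecutive LEs:
\begin{equation}
D_{ii}+D_{i+1,i+1}-2D_{i,i+1}=O(1/L).
\end{equation}
This is the pattern reported in Ref.~\cite{KP}. In the present model it has a simple origin. The LEs form a logarithmically correlated field along the spectrum. Each octave of wavelengths between $1$ and $i$ adds the same amount, of order $1/L$, to the variance of a single LE.

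Equation~\eqref{main} also connects the edge to the bulk. For $i\simeq L^b$ with $0<b\le1$, the coefficient $D_{ii}$ is of order $L^{-(1+b)/2}\ln L$.

\section{Conclusions and open problems}

We have obtained the full diffusion matrix of the minimal stochastic model of space-time chaos. In this model the question raised in Ref.~\cite{PLP} has a definite answer. The product $LD_{ii}$ does diverge in the bulk, but only logarithmically, and the wandering exponent is $\gamma=1$. If one accepts $z=1$ and the relation $\gamma=z-2\alpha$, this corresponds to $\alpha=0$. Logarithmic anomalies are familiar from the super-rough phase of pinned line arrays \cite{TD}, and the polymer interpretation suggests a connection.

The logarithm can easily be mistaken for a power. As a heuristic comparison, use the small-$\rho$ constant of Eq.~\eqref{const} at fixed $\rho$. The local slope is then
\[
\gamma_{\rm eff}=1-\frac1{\ln(64\rho L)+\gamma_E}.
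\]
The data collapses of Ref.~\cite{PLP} cover $10\le\rho L\le80$, where this expression runs from $0.86$ to $0.89$ with no adjustable parameter. The measured values were $0.865$ and $0.897$. We therefore conjecture that those deterministic systems also obey $D_{ii}\propto L^{-1}\ln L$. A plot of $LD_{ii}$ against $\ln L$ would test this.

We have not proved such universality, since our derivation relies on the special stationary state \eqref{stat}. We have also not computed the roughness of the LVs, nor studied the limits $t\to\infty$ and $a\to0$ in the opposite order. Finally, the method rests on the ordering of points on a line, and the behavior of the bulk in higher dimensions remains open.

\end{document}
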